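\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\CC}{\mathcal C}

\begin{document}

\title{Broken conformal invariance of equal-time correlations\\ in directed percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the equal-time correlation functions of critical directed bond percolation in 1+1 dimensions, given by the probability that $n$ points have a common ancestor, are not conformally covariant at large distances. For every non-affine M\"obius map, every scaling weight and every sequence of scales, covariance fails for infinitely many $n$. We assume neither critical exponents nor a scaling limit. The proof rests on an inequality which holds for points between two marked sites and is violated for points outside them.
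\end{abstract}

\section{Introduction}

Directed percolation (DP) is the standard example of a continuous transition into an absorbing state~\cite{H00,HHL}. Its critical point is believed to be scale invariant, and one may ask whether this symmetry extends to local changes of scale, as it often does in equilibrium~\cite{Pol}. Anisotropic space-time versions of conformal invariance~\cite{HP} were found to disagree with simulations of DP~\cite{H08}. This leaves open the possibility that correlations at a \emph{fixed} time are conformally invariant.

To examine this possibility, Beljakov and Hinrichsen~\cite{BH} introduced the probability $\Phi$ that $n$ sites at equal time descend from a common ancestor. In 1+1 dimensions their three-point function followed the conformal prediction apart from a drift of about one percent. Since the drift persisted at large distances, they concluded that the symmetry is absent. To our knowledge this conclusion has remained numerical. Field-theoretic examples of scale without conformal invariance are known in equilibrium~\cite{RC,GNR}, and observables involving several replicas have been studied at DP transitions~\cite{NR}, but these works do not treat $\Phi$.

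In this paper we prove the absence of the symmetry in 1+1 dimensions. The sites are the integer points $(x,t)$ with $x+t$ even. Each bond $(x,t)\to(x\pm1,t+1)$ is open independently with the critical probability $p_c$. As in~\cite{BH} we reverse time, so that $\Phi(x_1,\dots,x_n)$ is the probability that the sites $(x_i,0)$ have a common \emph{descendant}. Real arguments are rounded down to even integers.

\begin{theorem}\label{main}
Let $g$ be a real M\"obius map with a finite pole, and let $\omega$ be positive and continuous away from the pole. For every sequence of scales $L\to\infty$ there are infinitely many $n$ for which
\begin{equation}\label{ratio}
R_{n,L}(x_1,\dots,x_n)=\omega(x_1)\cdots\omega(x_n)\,
\frac{\Phi\bigl(Lg(x_1),\dots,Lg(x_n)\bigr)}{\Phi(Lx_1,\dots,Lx_n)}
\end{equation}
does not converge to $1$, not even locally in measure.
\end{theorem}

Conformal covariance with scaling dimension $\chi$ means that $R_{n,L}\to1$ for $\omega=|g'|^\chi$. The theorem therefore excludes a conformally covariant scaling limit, even along a subsequence. It does not say which $n$ fail, and in particular it does not settle the case $n=3$.

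The idea is to mark two of the points. If all other points lie between the marks, the functions $\Phi$ are the correlation functions of a random set, and a certain alternating sum of them can only increase when points are added. We show that the same sum can decrease when the points lie outside the marks. A M\"obius map with its pole between the marks exchanges these two situations. Besides the Harris and BK inequalities~\cite{Gri}, the only input from percolation theory is the box-crossing property of Duminil-Copin, Tassion and Teixeira~\cite{DTT}.

\section{Crossing estimates}

We begin with the scaling estimates that replace the usual power laws. They adapt standard arguments for isotropic percolation~\cite{Kes,Ngu}.

The constants $c,C>0$ may change from line to line but do not depend on the scales. Bounded scales only affect the constants, and we ignore rounding errors of a few lattice spacings. We write $u\to v$ if an open path leads from $u$ to $v$, and call $u$ \emph{alive at time $s$} if it has a descendant at that time. The model is invariant under reflections of space and of time. By \emph{planarity} we mean that two paths which exchange their order share a site. In particular, the pointwise maximum and minimum of two open paths are open paths~\cite{Dur}.

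Let $H(r,n)$ and $V(r,n)$ be the probabilities that a box of width $r$ and height $n$ is crossed by an open path from left to right and from bottom to top. By Theorem~1.3 of~\cite{DTT} and the remark closing its Section~2, there are integers $w_n$ such that, for every fixed $K$,
\begin{equation}\label{box}
H(3w_n,n),\;V(w_n,3n)\ge c,\qquad H(w_n,Kn),\;V(Kw_n,n)\le 1-c(K).
\end{equation}
Put $T(r)=\min\{n:w_n\ge r\}$ and $\Lambda_r=[-r,r]\times[0,T(r)]$. An \emph{$r$-arm} of the origin is an open path from it to the sides or the top of $\Lambda_r$. Arms of other sites are defined by translation. Let $\theta(r)$ be the probability of an $r$-arm, and $\theta(r,R)$ the probability of an open path from $\Lambda_r$ to the sides or the top of $\Lambda_R$.

\begin{lemma}\label{rsw}
For fixed $\alpha,\beta>0$, both $H(\alpha r,\beta T(r))$ and $V(\alpha r,\beta T(r))$ are bounded away from $0$ and $1$. For $r\le R$,
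\begin{align}
H(R,T(r))&\le Ce^{-cR/r}, & c(R/r)^c&\le T(R)/T(r)\le C(R/r)^C,\label{time}\\
\theta(r,R)&\le C\theta(R)/\theta(r), & c(R/r)^c&\le \theta(r)/\theta(R)\le C(R/r)^{1/2}.\label{arm}
\end{align}
\end{lemma}

\begin{proof}
Chaining horizontal and vertical crossings gives $H(jw_n,jn)\ge c^j$ and $V(w_n,jn)\ge c^j$, by planarity and Harris' inequality. Independence of disjoint boxes shows that $H(jw_n,3n)$ and $V(3w_n,jn)$ decay exponentially in $j$. Comparing this with the lower bounds in \eqref{box} at a second scale gives $w_m\le Cw_n$ for $m\le3n$, and $w_n\ge2w_m$ for $n\ge Cm$. Thus $w_{T(r)}$ is of order $r$, and \eqref{time} follows.

We also need that the width grows sublinearly (compare Section~4 of~\cite{DTT}). Let $X_n$ be the rightmost position at time $n$ reached from $(-\infty,0]\times\{0\}$, and write $w=w_n$. By the exponential bound, $\EE X_n^+\le Cw$. Consider boxes of height $n$. Vertical crossings of $[-w,0]$ and $[w,2w]$, together with a left-right crossing of $[-w,2w]$, force $X_n\ge w$. The absence of a vertical crossing of $[-2w,w]$, and of horizontal crossings of $[-2w,-w]$ and $[0,w]$, forces $X_n\le-w$. Both events have probability at least $c$. Since $X_{2n}\le X_n+X_n'$ with an independent copy $X_n'$,
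\[
\EE X_{2n}^+\le 2\EE X_n^+-cw\le(2-c)\,\EE X_n^+ .
\]
Hence $w_n/w_m\le C(n/m)^{1-c}$ for $m\le n$. For $m$ a small fixed fraction of $T(r)$, chains of crossings at scale $m$ therefore cross an $\alpha r\times\beta T(r)$ box in either direction. This gives the lower bounds on $H$ and $V$. The upper bounds follow from \eqref{box} at scale $m$.

Next take vertical crossings (walls) of the columns $\pm[r,2r]$ over a time of order $T(r)$. In each layer of height $T(r)$, add crossings of $[-2r,2r]$ in both directions. This cage is an increasing event of probability at least $c$. A path starting between the walls touches the cage if it leaves this region or lasts for two layers. It can then be reached from the earlier parts of the walls and continued along their later parts. By Harris' inequality, arms and crossings of comparable size can thus be joined at the cost of a constant factor. We call this \emph{gluing}.

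Glue an $r$-arm of a site at time $-CT(r)$ to a path from $\Lambda_r$ to the boundary of $\Lambda_R$. This gives $\theta(R)\ge c\,\theta(r)\theta(r,R)$. Forbidding crossings in nested half-annuli gives $\theta(r,R)\le C(r/R)^c$, and $\theta(R)\le\theta(r)\theta(r,R)$ by independence. Finally, a vertical crossing of $[0,R]\times[-T(R),T(R)]$ passes at time $0$ through one of $O(R/r)$ intervals of length $r$. Hence $c\le (R/r)\,\theta(r,R)^2$, which completes \eqref{arm}.
\end{proof}

\begin{lemma}\label{multi}
Let $n$ sites at time $0$ have consecutive gaps $d_1,\dots,d_{n-1}$. The probability that all of them have $r$-arms is at most
\[
C^{n-1}\sqrt{n!}\;\theta(r)\prod_{i}\theta\bigl(\min(d_i/3,r)\bigr).
\]
\end{lemma}

\begin{proof}
We use induction on $n$, splitting the sites at the largest gap $d$ into groups of sizes $n_1$ and $n_2$. If $d\ge3r$, the groups are independent and the bound follows.

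Otherwise both groups have $(d/3)$-arms. These two events are independent and take place in the translate of $\Lambda_{nd}$ at the first site. If $nd<r$, the arm of that site must also continue outside this box. By \eqref{arm} this contributes a factor at most
\[
C\theta(r)/\theta(nd)\le C\sqrt n\,\theta(r)/\theta(d/3).
\]
If $nd\ge r$, the same factor may be inserted because it is at least $1$. Multiply the three bounds and use $n\,n_1!\,n_2!\le n!$.
\end{proof}

Coinciding sites can be included with $\theta(0)=1$. We will apply the lemma to Poisson processes on the real line, whose points are rounded to sites. Suppose the intensity is of order $1/(\ell\theta(\ell))$, and count the points with $\ell$-arms in an interval of length of order $\ell$. This number has mean of order $1$. Its second moment is bounded, by Lemma~\ref{multi} and \eqref{arm}. Consequently,
\begin{equation}\label{poisson}
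\PP(\text{some Poisson point of the interval has an $\ell$-arm})\ge c .
\end{equation}

The \emph{ancestor set} of a site at an earlier time is the set of all its ancestors at that time. Only few such sets are distinct.

\begin{lemma}\label{classes}
Consider the sites of an interval of length $v$ at time $s$. The number $k$ of their distinct nonempty ancestor sets at a given time $s'\le s-cT(r)$ satisfies $\EE k^2\le C(1+v/r)^2$.
\end{lemma}

\begin{proof}
By planarity, the ancestor set of $u$ consists of all sites between its leftmost and rightmost ancestors that are alive at time $s$. Both extreme ancestors are nondecreasing in $u$. Paths from distinct leftmost ancestors to their respective sites are disjoint, and the same holds on the right. Hence $k$ is at most twice the maximal number of disjoint open paths from time $s'$ to the interval. By Lemma~\ref{rsw}, a subinterval of length $r$ is reached from time $s'$ with probability at most $1-c$. By the BK inequality, it is reached by $j$ disjoint paths with probability at most $(1-c)^j$. Summing over subintervals proves the claim.
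\end{proof}

\section{Inner and outer points}

Fix two sites $y<y'$ at time $0$, called the \emph{marks}, and let $\CC$ be the set of their common descendants. For a finite set $S$ of sites at time $0$ define
\begin{equation}\label{W}
W(S)=\sum_{\emptyset\ne X\subset S}(-1)^{|X|+1}\,\Phi(X,y,y').
\end{equation}
By inclusion-exclusion, this sum is unchanged if some elements of $S$ are listed several times.

Suppose first that $S$ lies \emph{between} the marks. By planarity, $X$ and the marks have a common descendant if and only if the marks meet and every site of $X$ is alive at their first meeting. Therefore
\begin{equation}\label{inner}
W(S)=\PP(\text{the marks meet, and some site of $S$ is alive at their first meeting}).
\end{equation}
In particular, $W$ is increasing in $S$.

Now suppose that $S$ lies \emph{to the left} of both marks. Let $M(a)\le\infty$ be the first time at which a path from $a$ reaches $\CC$. If $a$ reaches a site $v\in\CC$, then so does every site between $a$ and $y$ that is alive at the time of $v$. Hence a set $X$ with leftmost element $a$ has a common descendant with the marks if and only if $M(a)<\infty$ and all of $X$ is alive at time $M(a)$. Summing \eqref{W} over the sets with a given leftmost element yields
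\begin{equation}\label{outer}
W(S)=\EE N(S).
\end{equation}
Here $N(S)$ counts the sites $a\in S$ for which $M(a)<\infty$ and no site of $S$ to the right of $a$ is alive at time $M(a)$.

The counted sites have distinct values of $M$, and we call these values the \emph{counted times}. Let $Y_\sigma$ be the set of sites at time $0$, left of $y$, which reach $\CC$ at time $\sigma$. Put $Z_\sigma=\{a\in Y_\sigma:M(a)<\sigma\}$. Then
\begin{equation}\label{counted}
\sigma\text{ is counted for }S\iff S\cap Y_\sigma\ne\emptyset\ \text{ and }\ S\cap Z_\sigma=\emptyset .
\end{equation}
To see this, let $a=\max(S\cap Y_\sigma)$. By planarity, $a$ is the rightmost site of $S$ alive at time $\sigma$, and it has the smallest value of $M$ in $S\cap Y_\sigma$.

Thus an added point can raise $N$ by falling into some $Y_\sigma$, but it can also lower $N$ by falling into some $Z_\sigma$. Our central estimate says that the second effect can prevail.

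\begin{proposition}\label{prop}
There are constants $\eta,\lambda_0,c,C>0$ such that the following holds for all large $L$ and all marks $y\in[8L,9L]$, $y'\in[12L,13L]$.
\begin{enumerate}
\item[(a)] $0\le W(S)\le C\theta(L)^2$ for every $S\subset[-5L,5L]$.
\item[(b)] There is $\lambda\in(0,\lambda_0]$ with the following property. Put $\rho=\lambda/(L\theta(L))$. Let $B$ and $B'$ be Poisson processes of intensity $\eta\rho$ on $[-5L,5L]$ and $\rho$ on $[-4L,4L]$, independent of each other and of the bonds. Then
\[
\EE\bigl[W(B\cup B')-W(B)\bigr]\le-c\,\theta(L)^2 .
\]
\end{enumerate}
\end{proposition}

The proof uses three scales $\ell\ll m\ll L$. We take $\rho=1/(\ell\theta(\ell))$, write $T=T(L)$, and let $t$ be $T(\ell)$ rounded to an even integer. The constant $\eta$ is fixed in Section~\ref{births}, independently of the scales.

Define the \emph{gain} $G$ as the number of times counted for $B\cup B'$ but not for $B$. If this number is zero but some site of $\CC$ is reached from $B'$ and not from $B$, we set $G=1$ instead. Define the \emph{loss event}
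\[
\mathcal E=\{B'\cap Z_\sigma\neq\emptyset\text{ and }B\cap Z_\sigma=\emptyset\text{ for some }\sigma\}.
\]
On $\mathcal E$, the time $\sigma$ is not counted for $B\cup B'$. It is counted for $B$ unless $B\cap Y_\sigma=\emptyset$, and in that case $G\ge1$. Hence
\begin{equation}\label{balance}
N(B\cup B')-N(B)\le 2G-\mathbf 1_{\mathcal E}.
\end{equation}
The next two sections estimate the two terms.

\section{Upper bound on the gain}

A gain requires an ancestor set which avoids $B$. We will show that this is no more likely than the extinction of that set, and a set can become extinct only once. The result is
\begin{equation}\label{gain}
\EE G\le C\theta(L)^2\Bigl[\Bigl(\frac Lm\Bigr)^2\frac{t}{T(m)}+e^{-cL/m}\Bigr].
\end{equation}

\paragraph{Reduction to ancestor sets.}
Cut $[-6L,6L]\times[0,s]$ into boxes of width $L/2$. Let $O_s$ be the event that none of them is crossed horizontally in either direction. Put $J=[-5.5L,5.5L]$. On $O_s$, up to time $s$, paths from $[-5L,5L]$ stay in $J$ and paths from the marks stay to the right of $J$. In particular, $N(S)$ and $G$ vanish on $O_s$ unless both marks are alive at time $s$.

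For each counted site $a$, choose a path reaching $\CC$ at time $M(a)$, and let $v_a$ be its site at time $s$. If $M(a)<M(b)$, then $b\not\to v_a$. So the sites $v_a$ have distinct ancestor sets at time $0$. If the time $M(a)$ is counted for $B\cup B'$ but not for $B$, then \eqref{counted} shows that the ancestor set of $v_a$ meets $B'$ and misses $B$. Such an ancestor set also exists in the exceptional case $G=1$.

Thus on $O_s$ both $N(S)$ and $G$ are bounded by the number $k_s$ of distinct nonempty ancestor sets of $J\times\{s\}$ at time $0$. For $G$, only sets meeting $B'$ and missing $B$ need be counted. On $O_s$ these sets are determined by the bonds in $|x|\le6L$, which are independent of the $r$-arms of the marks for $r\le L$.

The event $O_s$ is certain for $s<L/4$. We decompose the complement of $O_{T(m)}$ into the events $O_{T(r)}\setminus O_{T(2r)}$ with $r=m/2,m/4,\dots$. By Lemmas~\ref{rsw} and~\ref{classes} and the Cauchy--Schwarz inequality, their total contribution to $\EE N(S)$ or $\EE G$ is at most
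\begin{equation}\label{fast}
C\sum_r\theta(r)^2\,\frac Lr\,e^{-cL/r}\le C\theta(L)^2e^{-cL/m}.
\end{equation}
This holds for every $m\le L$. For $m=L$, the event $O_{T(L)}$ itself contributes at most $C\theta(L)^2$ to $\EE N(S)$. This proves Proposition~\ref{prop}(a).

Now let $\tau\in[T(m)/2,T(m)]$ be even. On $O_\tau$, any site at time $\tau$ reached from $B'$ has all its ancestors in $[-5L,5L]$. We may therefore extend $B$ to a Poisson process on the whole line without changing the count. Sets that are distinct at time $0$ are also distinct at time $6t$, so
\begin{equation}\label{slow}
\EE[G;O_\tau]\le C\theta(m)^2\,\EE k_\tau^*.
\end{equation}
Here $k_\tau^*$ is the number of distinct nonempty ancestor sets of $J\times\{\tau\}$ at time $6t$ that are not reached from the extended process $B$.

\paragraph{Avoidance and extinction.}
There is an even constant $K$ such that every finite set $A$ of sites at time $6t$ satisfies
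\begin{equation}\label{dom}
\PP(B\not\to A)\le\PP(A\text{ has no ancestor at time }-Kt).
\end{equation}
To prove this, cut $A$ into pieces $A_i$ lying in consecutive intervals of length $\ell$. Let $u_i$ be the probability that an open path, followed backwards from $A_i$, leaves the box of half-width $2\ell$ and height $2t$ centred below that interval.

By gluing and \eqref{poisson}, $B$ reaches $A_i$ within horizontal distance $C\ell$ with probability at least $cu_i$. These events are independent for well-separated $i$. Choosing the best residue class of $i$ gives
\[
\PP(B\not\to A)\le\exp\Bigl(-c_0\sum_iu_i\Bigr)
\]
for a constant $c_0\in(0,1)$. On the other hand, a backward path from $A_i$ to time $-Kt$ must leave the box and then continue outside it. For large $K$ this has probability at most $c_0u_i/2$, by Lemma~\ref{rsw}. By Harris' inequality, the right side of \eqref{dom} is at least $\prod_i(1-c_0u_i/2)\ge\exp(-c_0\sum_iu_i)$. This proves \eqref{dom}.

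\paragraph{Counting extinctions.}
Put $\kappa(s)=\EE k_s$ for even $s$. When ancestor sets are followed backwards in time they can merge or become empty, but they cannot split. Their number therefore drops by at least the number of sets that become empty. Conditioning on the bonds above time $6t$ and applying \eqref{dom} to each set, we obtain
\[
\EE k_\tau^*\le\kappa(\tau-6t)-\kappa(\tau+Kt).
\]
Let $\tau$ run through $[T(m)/2,T(m)]$ in steps of $(K+6)t$. The right sides telescope, and by Lemma~\ref{classes} their sum is at most $CL/m$. Hence some $\tau$ satisfies $\EE k_\tau^*\le C(L/m)\,t/T(m)$. Together with \eqref{fast}, \eqref{slow} and $\theta(m)^2\le C(L/m)\theta(L)^2$, this proves \eqref{gain}.

\section{Births of mixed colour}\label{births}

We now prove that
\begin{equation}\label{loss}
\PP(\mathcal E)\ge c\,\theta(L)^2\,\frac tT\,\frac{\theta(\ell)}{\theta(L)} .
\end{equation}
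In the colour picture of~\cite{BH}, a set $Z_\sigma$ is a mixture of two colours, here spreading backwards in time. Such a mixture is born at a single site and usually dies quickly. A long-lived mixture therefore requires many births, and this produces the large factor $\theta(\ell)/\theta(L)$.

In this section we shift time so that $B$, $B'$ and the marks lie in a row $-h$, to be chosen below. Let $U_-$ and $U_+$ be the sites at time $0$ with $x<0$ and $x\ge0$, and define the columns
\[
\Gamma_-=[-3L,-2L]\times[0,3T],\qquad\Gamma_+=[2L,3L]\times[0,T].
\]
A site at negative time is \emph{mixed} if it reaches both $U_-$ and $U_+$. It is \emph{good} if it is joined to the tops of both columns by open paths which stay in $|x|\le4L$ up to time $0$ and in the respective column afterwards. A \emph{birth} is a mixed site $(u,s)$ such that there is no mixed site at time $s+1$.

By planarity, an unmixed ancestor of $U_-$ lies to the left of all ancestors of $U_+$ in its row, and the mirror statement holds too. Suppose that a mixed site has no open bond to a mixed site. Its two children are then unmixed ancestors of $U_-$ and $U_+$ with no site between them. So they are the rightmost ancestor of $U_-$ and the leftmost ancestor of $U_+$, and their row has no mixed site. It follows that a birth is the only mixed site in its row. It also follows that, going backwards from a birth, \emph{the mixed sites are exactly its ancestors for as long as it has any}.

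\paragraph{A long-lived good birth.}
We first show that, with probability at least $c$, there is a good birth $(u,s)$ with $|u|\le3L$ and $-2T\le s<-T$ that has an ancestor at time $-3T$. Require:
\begin{enumerate}
\item[(i)] no open path from time $-T$ to time $0$ visits $x=0$;
\item[(ii)] the columns $\pm[2L,3L]$ have vertical crossings (walls) from time $-3T$ to the tops of $\Gamma_\pm$;
\item[(iii)] the box $[-3L,3L]\times[-2T,-T]$ has a left-right crossing.
\end{enumerate}
Condition (i) is ensured by forbidding vertical crossings of $[-L,L]\times[-T,0]$ and horizontal crossings of its two halves. These bonds are not used in (ii) or (iii), so the three conditions hold together with probability at least $c$.

Let $\gamma_-$ be the rightmost open path from time $-T$ to $U_-$, and $\gamma_+$ the leftmost one to $U_+$. Condition (i) says that $\gamma_-$ lies in $x<0$ and $\gamma_+$ in $x>0$. The event that they equal two given such paths depends only on the bonds on or between these paths. Condition on $\gamma_\pm$ and those bonds. The remaining bonds are independent, and (ii) and (iii) are increasing in them. By Lemma~\ref{rsw} and Harris' inequality, at the cost of a constant factor we may also require:
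\begin{enumerate}
\item[(iv)] during $[-T,0]$, open paths lead from $\gamma_-$ leftwards to $x=-3L$, and from $\gamma_+$ rightwards to $x=3L$.
\end{enumerate}

By (i) there is no mixed site at time $-T$. By (ii) and (iii) the left wall is mixed at all times in $[-3T,-2T]$. Hence some birth $(u,s)$ with $-2T\le s<-T$ has an ancestor at time $-3T$. Its children lie weakly between the walls. The left child has a path to $U_-$ which stays weakly to the right of the left wall and, since that child is unmixed, to the left of the right wall. During $[-T,0]$ this path lies between the left wall and $\gamma_-$, so (iv) connects it to the left wall. The same argument applies to the right child. The birth is therefore good.

\paragraph{Many short-lived births.}
Whether $(u,s)$ is a good birth depends only on the bonds above time $s$. Independently of these, it has an ancestor at time $s-T$ with probability at most $C\theta(L)$. Therefore
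\[
\sum_{-2T\le s<-T}\ \sum_{|u|\le3L}\PP\bigl((u,s)\text{ is a good birth}\bigr)\ge \frac c{\theta(L)} .
\]
We can thus choose an even $h\in[T,3T]$ such that the times $s\in[-h+t,-h+2t]$ contribute at least $ct/(T\theta(L))$ to this sum.

Fix such a site $(u,s)$. By gluing and \eqref{poisson}, $B'$ reaches it inside $|x-u|\le\ell$ with probability at least $c\theta(\ell)$. Independently, with probability at least $c$, neither of the two adjacent boxes of width $\ell$ is crossed horizontally between times $-h$ and $s$. In that case $B\to(u,s)$ requires two independent events: a point of $B$ within distance $2\ell$ of $u$ stays alive for a time $t/3$, and $(u,s)$ has an ancestor at time $s-t/3$. Their joint probability is at most
\[
C\eta\rho\ell\,\theta(\ell)^2=C\eta\,\theta(\ell).
\]
None of these constants depends on $\eta$. We fix $\eta$ so small that, with probability at least $c\theta(\ell)$, the site $(u,s)$ is reached from $B'$ inside $|x-u|\le\ell$ and is not reached from $B$.

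If $(u,s)$ is also a good birth, the mixed sites in row $-h$ are exactly its ancestors. Then both of the events
\[
\mathcal N_1=\{B'\text{ contains a good site}\},\qquad
\mathcal N_2=\{B\text{ contains no mixed site}\}
\]
occur. Different $(u,s)$ give disjoint events, since the mixed sites in row $-h$ trace back to only one birth. Hence
\begin{equation}\label{N}
\PP(\mathcal N_1\cap\mathcal N_2)\ge c\,\frac tT\,\frac{\theta(\ell)}{\theta(L)} .
\end{equation}

\paragraph{Attaching the marks.}
Let $\mathcal D$ be the decreasing event that:
\begin{itemize}
\item neither $[5L,6L]\times[-h,0]$ nor $[6L,7L]\times[-h,0]$ is crossed horizontally;
\item none of the boxes $[jL,(j+1)L]\times[0,2T]$ with $j=-1,0,1,8$ is crossed horizontally;
\item $[-L,9L]\times[T,2T]$ is not crossed vertically.
\end{itemize}
Let $\mathcal I$ be the increasing event that:
\begin{itemize}
\item $[7L,8L]\times[-T/2,T]$ and $[10L,11L]\times[-T/2,3T]$ have vertical crossings, each reached from both marks by time $0$ through paths in $x\ge7L$;
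\item $[2L,8L]\times[0,T]$ and $[-3L,11L]\times[2T,3T]$ have left-right crossings.
\end{itemize}
By Lemma~\ref{rsw} and gluing, $\PP(\mathcal D)\ge c$ and $\PP(\mathcal I)\ge c\theta(L)^2$.

Condition on $B$, $B'$ and the bonds in $x\le5L$ at negative times. Then $\mathcal N_2\cap\mathcal D$ depends only on the bonds in the boxes defining $\mathcal D$, while $\mathcal N_1\cap\mathcal I$ depends only on other bonds. Moreover, $\mathcal N_1$ and $\mathcal N_2$ are conditionally independent, since they now involve positive and negative times respectively. Applying Harris' inequality to the decreasing pair and to the increasing pair gives
\begin{equation}\label{glue}
\PP(\mathcal N_1\cap\mathcal N_2\cap\mathcal D\cap\mathcal I)\ge c\,\theta(L)^2\,\PP(\mathcal N_1\cap\mathcal N_2).
\end{equation}

It remains to check that this event implies $\mathcal E$. Up to time $0$, the descendants of $B\cup B'$ stay in $x<6L$ and those of the marks stay in $x>6L$. Up to time $2T$, the descendants of $U_-$ stay in $x<L$, while $\CC$ stays in $x>L$. Paths from $B\cup B'$ through $U_+$ are confined to $-L<x<9L$ and die before time $2T$.

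Let $a\in B'$ be good. It reaches $\CC$ through $\Gamma_+$ by time $T$ and through $\Gamma_-$ by time $3T$, and it is alive at time $3T$. Let $\sigma$ be the first time at which a path from $B\cup B'$ through $U_-$ reaches $\CC$, so that $2T<\sigma\le3T$. Let $b$ be the starting point of such a path. If $b\le a$, then $a\in Y_\sigma$, because $a$ lies between $b$ and $y$ and is alive at time $\sigma$. If $b>a$, the path from $b$ to $U_-$ meets the path from $a$ to $U_+$, and again $a\in Y_\sigma$. Since $M(a)\le T$, we have $a\in Z_\sigma$.

Finally, a site of $B\cap Y_\sigma$ is alive at time $2T$ and therefore reaches $U_-$. It is not mixed, so all its paths to $\CC$ pass through $U_-$ and arrive no earlier than $\sigma$. Thus $B\cap Z_\sigma=\emptyset$, and $\mathcal E$ occurs. Now \eqref{loss} follows from \eqref{N} and \eqref{glue}.

\begin{proof}[Proof of Proposition~\ref{prop}(b)]
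Take $m=\varepsilon L$ and $\ell=\varepsilon^qL$. By \eqref{balance}, \eqref{gain}, \eqref{loss} and Lemma~\ref{rsw},
\[
\EE\bigl[W(B\cup B')-W(B)\bigr]\le\theta(L)^2\,\frac tT
\Bigl[C\varepsilon^{-C}+C\varepsilon^{-Cq}e^{-c/\varepsilon}-c\,\varepsilon^{-cq}\Bigr],
\]
with constants independent of $q$ and $\varepsilon$. First choose $q$ large and then $\varepsilon$ small, so that the bracket is at most $-1$. Then $t/T$ is bounded below uniformly in $L$, and $\lambda=L\theta(L)/(\ell\theta(\ell))\le\varepsilon^{-q}$.
\end{proof}

\section{Breakdown of conformal invariance}

We can now prove Theorem~\ref{main}. Suppose that $R_{n,L}\to1$ locally in measure for all $n\ge n_0$, along some sequence of scales. After passing to a subsequence, the convergence holds almost everywhere.

Proposition~\ref{prop} can be translated along the lattice, so we may assume that the pole of $g$ is at $10$. By Fubini's theorem we can fix $y\in[8,9]$ and $y'\in[12,13]$ such that
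\[
R_{n+2,L}(x_1,\dots,x_n,y,y')\to1\quad\text{for all }n\ge n_0\text{ and almost all }x .
\]
The interval $[-5,5]$ lies outside these marks. Since $g$ is an affine function of $1/(x-10)$, its image lies strictly between $g(y)$ and $g(y')$.

Put $f_0=\eta\mathbf 1_{[-5,5]}$ and $f_1=f_0+\mathbf 1_{[-4,4]}$. For $f=f_0,f_1$ define
\[
s_n(f)=\theta(L)^{-n-2}\int_{x_1<\dots<x_n}\Phi(Lx_1,\dots,Lx_n,Ly,Ly')\prod_if(x_i)\,dx_i .
\]
Define $\tilde s_n(f)$ in the same way, with the integrand multiplied by $R_{n+2,L}$. Let
\[
\Psi_f(\lambda)=\sum_{n\ge1}(-1)^{n+1}\lambda^ns_n(f),\qquad
\tilde\Psi_f(\lambda)=\sum_{n\ge1}(-1)^{n+1}\lambda^n\tilde s_n(f).
\]
At fixed $L$ these functions are entire.

For $\lambda>0$, the value $\Psi_f(\lambda)$ equals $\theta(L)^{-2}\,\EE W(S)$, where $S$ is a Poisson process of intensity $\lambda f/\theta(L)$ dilated by $L$. Likewise, $\tilde\Psi_f(\lambda)$ equals $\omega(y)\omega(y')\theta(L)^{-2}\,\EE W(\tilde S)$. Here the marks are $Lg(y)$ and $Lg(y')$, and $\tilde S$ is the image under $Lg$ of a Poisson process of intensity $\lambda f\omega/\theta(L)$.

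By \eqref{inner} we have $\tilde\Psi_{f_1}\ge\tilde\Psi_{f_0}$ for $\lambda\ge0$. So by Proposition~\ref{prop}(b), the function
\begin{equation}\label{D}
D_L=\Psi_{f_1}-\Psi_{f_0}-\tilde\Psi_{f_1}+\tilde\Psi_{f_0}
\quad\text{satisfies}\quad\min_{0\le\lambda\le\lambda_0}D_L(\lambda)\le-c .
\end{equation}
We will contradict this by showing that $D_L\to0$ locally uniformly along a subsequence.

\paragraph{Bounds on the coefficients.}
Let $r_j=2^{-j}r_0$, where $r_0$ is a small fixed multiple of $L$. If the $n+2$ points have a common descendant after time $T(r_0)$, all of them have $r_0$-arms. If they have one between times $T(r_j)$ and $T(r_{j-1})$, all of them have $r_j$-arms. In the latter case, one of two fixed boxes of width $cL$ between $[-5L,5L]$ and the nearer mark is also crossed horizontally by time $T(r_{j-1})$. This crossing is independent of the arms.

Writing $d_i=x_{i+1}-x_i$, Lemmas~\ref{rsw} and~\ref{multi} give
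\begin{equation}\label{major}
\frac{\Phi(Lx_1,\dots,Lx_n,Ly,Ly')}{\theta(L)^{n+2}}
\le C^n\sqrt{n!}\sum_{j\ge0}2^{3j/2}e^{-c2^j}\prod_{i=1}^{n-1}\bigl(d_i^{-1/2}+2^{j/2}\bigr).
\end{equation}
The same bound holds for the image points, because $g$ is bi-Lipschitz on $[-5,5]$. The same argument also bounds the two-point function of the marks, or of their images, by $C\theta(L)^2$.

To integrate \eqref{major}, insert the factor $\exp(10n-n\sum_id_i)\ge1$ and let each $d_i$ range over $(0,\infty)$. Each gap contributes at most $Cn^{-1/2}\bigl(1+\sqrt{2^j/n}\,\bigr)$. Using $\sqrt{n!}\le n^{n/2}$, we obtain
\begin{equation}\label{coef}
s_n(f),\ \tilde s_n(f)\le C^n\sum_{j\ge0}2^{3j/2}\exp\bigl(-c2^j+\sqrt{n2^j}\,\bigr)\le C_1^n ,
\end{equation}
uniformly in $L$. The right side of \eqref{major} is thus integrable. Dominated convergence gives $s_n(f)-\tilde s_n(f)\to0$ for every $n\ge n_0$.

\paragraph{Analytic continuation.}
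Order the Poisson points by their positions before rounding. In \eqref{outer}, a point with finite $M$ is counted if no point to its right is alive at time $M$. Given the bonds and the position of the point, this has probability $e^{-\lambda\mu}$ for some $\mu\ge0$ independent of $\lambda$. Averaging, and treating \eqref{inner} similarly, we find
\[
\Psi_f(\lambda)=\lambda\int e^{-\lambda\mu}\,\nu(d\mu),\qquad
\tilde\Psi_f(\lambda)=\int(1-e^{-\lambda\mu})\,\tilde\nu(d\mu),
\]
with positive measures $\nu,\tilde\nu$ on $[0,\infty)$. Comparison with the power series shows that their $n$-th moments are $n!\,s_{n+1}(f)$ for $n\ge0$ and $n!\,\tilde s_n(f)$ for $n\ge1$, respectively. By \eqref{coef}, both functions are bounded by $C|\lambda|$ on the half-plane $\operatorname{Re}\lambda>-1/(2C_1)$, uniformly in $L$.

By Montel's theorem, a subsequence of $D_L$ converges locally uniformly on this half-plane to an analytic function $D$. Its Taylor coefficients of order $n\ge n_0$ vanish, so $D$ is a polynomial. It is bounded on $[0,\infty)$, by Proposition~\ref{prop}(a) for $\Psi_f$, and by \eqref{inner} and the two-point bound for $\tilde\Psi_f$. Since $D(0)=0$, it vanishes identically. This contradicts \eqref{D} and proves Theorem~\ref{main}. \qed

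\medskip
Because the sequence of scales was arbitrary, the violation has a fixed size. For given $g$, $\omega$ and $n_0$ there is $k$ such that, at \emph{every} scale $L\ge k$, some $n\in[n_0,k]$ has $|R_{n,L}-1|>1/k$ on a subset of $[-k,k]^n$ of volume greater than $1/k$. Otherwise a diagonal sequence would contradict the theorem.

\section{Conclusions}

We have proved that the common-ancestor correlation functions of critical directed bond percolation in 1+1 dimensions are not conformally covariant at large distances. The failure occurs at infinitely many orders, and it cannot be removed by changing the scaling dimension or passing to a subsequence of scales. This establishes the absence of the symmetry inferred from simulations in~\cite{BH}.

The cause is a difference between inner and outer points. For outer points, the sum \eqref{W} gains when an ancestor set is about to die out, and loses when a mixture of two such sets has just been born. A mixture is born many times before one attempt succeeds, so the losses dominate at high density. For inner points there are no losses at all.

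Two questions remain open. Our argument gives no explicit order $n$, and it relies on planarity, so it does not cover 2+1 dimensions. For the three-point function we can offer only a heuristic remark. If $\theta(r)\sim r^{-\chi}$ and $T(r)\sim r^z$, the count in Section~\ref{births} suggests a density of births of order $L^{-(1+z-\chi)}$. This would give a non-analytic correction of relative order $(r/R)^{1+z-2\chi}$ when two points at distance $r$ are far from a third at distance $R$. With the exponents listed in~\cite{BH}, the power is about $2.08$. Its closeness to the regular power $2$ may help explain why the measured drift is so small.

\begin{thebibliography}{99}
\bibitem{H00} Hinrichsen H 2000 \emph{Adv. Phys.} \textbf{49} 815
\bibitem{HHL} Henkel M, Hinrichsen H and L\"ubeck S 2008 \emph{Non-Equilibrium Phase Transitions} vol 1 (Springer)
\bibitem{Pol} Polyakov A M 1970 \emph{JETP Lett.} \textbf{12} 381
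\bibitem{HP} Henkel M and Pleimling M 2010 \emph{Non-Equilibrium Phase Transitions} vol 2 (Springer)
\bibitem{H08} Hinrichsen H 2008 \emph{J. Stat. Mech.} P02016 and P07026
\bibitem{BH} Beljakov I and Hinrichsen H 2010 Equal-time correlation function for directed percolation, arXiv:1008.2105
\bibitem{RC} Riva V and Cardy J 2005 Scale and conformal invariance in field theory: a physical counterexample, arXiv:hep-th/0504197
\bibitem{GNR} Gimenez-Grau A, Nakayama Y and Rychkov S 2023 Scale without conformal invariance in dipolar ferromagnets, arXiv:2309.02514
\bibitem{NR} Nahum A and Roy S 2026 The damage spreading transition: a hierarchy of renormalization group fixed points, arXiv:2603.22439
\bibitem{Gri} Grimmett G 1999 \emph{Percolation} 2nd edn (Springer)
\bibitem{DTT} Duminil-Copin H, Tassion V and Teixeira A 2018 The box-crossing property for critical two-dimensional oriented percolation \emph{Probab. Theory Relat. Fields} \textbf{171} 685, arXiv:1610.10018
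\bibitem{Kes} Kesten H 1986 \emph{Probab. Theory Relat. Fields} \textbf{73} 369
\bibitem{Ngu} Nguyen B G 1988 \emph{J. Stat. Phys.} \textbf{50} 715
\bibitem{Dur} Durrett R 1984 \emph{Ann. Probab.} \textbf{12} 999
\end{thebibliography}

\end{document}
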